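\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newcommand{\PP}{{\cal P}}
\newcommand{\F}{{\cal F}}
\newcommand{\C}{{\cal C}}

\begin{document}
\title{The sharp bound for Ramsey goodness of paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The path $P_n$ is $H$-good if $R(P_n,H)=(\chi(H)-1)(n-1)+\sigma(H)$, where $\sigma(H)$ is the smallest possible size of a color class in a proper $\chi(H)$-coloring of $H$. Allen, Brightwell, and Skokan conjectured that this holds for $n\ge \chi(H)|H|$. Pokrovskiy and Sudakov proved it for $n\ge 4|H|$, which covers the conjecture for $\chi(H)\ge4$ and places the optimal constant between $2$ and $4$. In this paper, we prove that $P_n$ is $H$-good whenever $n\ge 2|H|-3$. This is best possible for every value of $|H|\ge 3$, and it confirms the conjecture for all chromatic numbers. The main step is a result on neighborhoods of sets: if every set of $s$ vertices in a graph has at least $d$ external neighbors, then some path contains the closed neighborhoods of at least $d-2s+3$ vertices.
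\end{abstract}

\section{Introduction}
Ramsey numbers of sparse graphs versus dense graphs are among the few which can be computed exactly. For graphs $F$ and $H$, the {\it Ramsey number} $R(F,H)$ is the least $N$ such that every $N$-vertex graph contains $F$ or has a copy of $H$ in its complement. We write $|H|$ for the number of vertices of $H$ and $P_n$ for the path with $n$ vertices. The graph $H$ is always assumed to have an edge.

Chv\'atal \cite{Ch} proved that $R(T,K_r)=(r-1)(n-1)+1$ for every $n$-vertex tree $T$. For a general graph $H$, let $\sigma(H)$ be the smallest possible size of a color class in a proper $\chi(H)$-coloring of $H$. Burr \cite{Bu} observed that every connected graph $F$ with $n\ge\sigma(H)$ vertices satisfies
\begin{equation}\label{burr}
R(F,H)\ge(\chi(H)-1)(n-1)+\sigma(H).
\end{equation}
This is shown by the disjoint union of $\chi(H)-1$ copies of $K_{n-1}$ and one copy of $K_{\sigma(H)-1}$. Following Burr and Erd\H{o}s \cite{BE}, the graph $F$ is called {\it $H$-good} if equality holds in (\ref{burr}).

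Burr \cite{Bu} showed that all sufficiently long paths are $H$-good. How long they need to be is the subject of the following conjecture.
\begin{conjecture}[Allen-Brightwell-Skokan \cite{ABS}]\label{conj}
If $n\ge\chi(H)|H|$, then $P_n$ is $H$-good.
\end{conjecture}
Pokrovskiy and Sudakov found a bound which does not depend on the chromatic number.
\begin{theorem}[Pokrovskiy-Sudakov \cite{PS}]\label{PS}
If $n\ge 4|H|$, then $P_n$ is $H$-good. More precisely, if $m_1\le\cdots\le m_k$ and $n\ge 3m_k+5m_{k-1}$, then $P_n$ is $K_{m_1,\ldots,m_k}$-good.
\end{theorem}
Theorem \ref{PS} implies Conjecture \ref{conj} for $\chi(H)\ge4$. It was also noted in \cite{PS} that the constant $4$ cannot be replaced by anything smaller than $2$, and the optimal constant was left open. Botler, Moreira, and de Souza approached the value $2$ for graphs whose color classes grow very rapidly.
\begin{theorem}[Botler-Moreira-de Souza \cite{BMS}]\label{BMS}
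Let $\varepsilon>0$. If $\varepsilon m_i\ge 2m_{i-1}^2$ for $2\le i\le k$ and $n\ge(2+\varepsilon)(m_1+\cdots+m_k)$, then $P_n$ is $K_{m_1,\ldots,m_k}$-good.
\end{theorem}
For the corresponding problem for cycles, see \cite{HHKL,KW,PS2}.

Our first result determines the optimal constant, together with the optimal additive term.
\begin{theorem}\label{main}
If $n\ge 2|H|-3$, then $P_n$ is $H$-good.
\end{theorem}
In particular, Conjecture \ref{conj} is true in the remaining cases $\chi(H)\in\{2,3\}$.

\vspace{0.2cm}
\noindent
{\bf Remark 1:} The bound is tight for every $h=|H|\ge3$. Let $H=K_{1,h-1}$ and $n=2h-4$. The disjoint union of two copies of $K_{h-2}$ has $n$ vertices and no $P_n$, while its complement has maximum degree $h-2$. Thus $R(P_n,H)>n$, and $P_n$ is not $H$-good.

\vspace{0.2cm}
As in Theorem \ref{PS}, it is enough to control the two largest color classes.
\begin{theorem}\label{multi}
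Let $k\ge2$ and $1\le m_1\le\cdots\le m_k$. If $n\ge 2m_k+2m_{k-1}-3$, then
\[
R(P_n,K_{m_1,\ldots,m_k})=(k-1)(n-1)+m_1.
\]
\end{theorem}

Both theorems rest on a statement about paths in a single graph. For $X\subseteq V(G)$, let $N(X)$ be the set of vertices outside $X$ which have a neighbor in $X$, and let $N[X]=X\cup N(X)$. It is an elementary fact that a longest path in a graph of minimum degree $d$ contains the closed neighborhoods of at least $d+1$ vertices. We show that a suitable path has a similar property when only the neighborhoods of $s$-sets are known to be large.
\begin{theorem}\label{core}
Let $s\ge1$ and let $G$ be a graph with at least $s$ vertices. If $|N(X)|\ge d$ for every set $X$ of $s$ vertices, then there are a path $P$ and a set $W$ such that
\[
N[W]\subseteq V(P)\quad\textrm{and}\quad |W|\ge d-2s+3.
\]
\end{theorem}
Nothing is assumed about sets of fewer than $s$ vertices. Theorem \ref{core} also has the following consequences. For $s=1$, the second one is Dirac's condition for a Hamilton path.
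\begin{theorem}\label{app}
Let $s\ge1$ and let $G$ be a graph with at least $s$ vertices.

\noindent
$(1)$ If $n\ge 4s-3$ and $|N[X]|\ge n$ for every $s$-set $X$, then $G$ contains $P_n$.

\noindent
$(2)$ If $|N(X)|\ge (|G|+s)/2-1$ for every $s$-set $X$, then $G$ has a path which misses at most $s-1$ vertices.
\end{theorem}

Our approach adapts the disintegration method of Kopylov \cite{K77}, which was also used by Dou, Ning, and Peng \cite{DNP} for graphs with bounded clique number and circumference. In that method, one strips off vertices of small degree, takes a longest path with ends in the remaining core, and counts the neighbors of the two ends along the path. The idea of \cite{DNP} is that the core may be treated as a clique even when it is not one. Here, in a loosely similar way, rerouting lets us treat a set of possible ends as one vertex of large degree. The rerouting is done by the rotations of P\'osa \cite{Po}. Rotations and the removal of poorly expanding sets are also the tools of \cite{PS}. The two new ingredients are a disintegration in which stripped vertices may stay on the path, and the use of rotations at one end to control the direction of rotations at the other end.

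Section 2 contains the proof of Theorem \ref{core}. We deduce Theorem \ref{main}, Theorem \ref{multi}, and Theorem \ref{app} in Section 3, and close with some remarks in Section 4.

\section{Proof of Theorem \ref{core}}
The plan is as follows. We choose a set $D$ of fewer than $s$ stripped vertices and a path $P$ with ends outside $D$, so that rotations produce at least $s-|D|$ ends (Lemma \ref{many}). Together with $D$, these ends form an $s$-set, which has at least $d$ neighbors. A rotation at such a neighbor turns one of the two vertices next to it on $P$ into a new end. We cannot choose which one, so a direct count loses a factor of two. However, both vertices become ends unless the neighbor lies in a part of the path which is out of reach from the other end (Lemma \ref{rigid}). This recovers the lost factor (Lemma \ref{poor} and Lemma \ref{rich}).

All paths have a first vertex and a last vertex. Two vertices are {\it $Q$-neighbors} if they are consecutive on the path $Q$. Given a path $Q$ and a set $D\subseteq V(G)$, a {\it run} is the vertex set of a maximal subpath of $Q$ contained in $D$. A vertex $v$ is {\it free} if $\{v\}$ is a run and $v$ has no neighbor in $D\setminus V(Q)$. Let $\rho(Q,D)$ be the number of runs and $\gamma(Q,D)$ the number of free vertices. We call $(Q,D)$ {\it admissible} if

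\vspace{0.1cm}
(a) neither end of $Q$ is in $D$;

(b) $N(D)\subseteq V(Q)$; and

(c) $2|N(D)|\le 2|D|+\rho(Q,D)+\gamma(Q,D)$.

\vspace{0.1cm}
\noindent
Every pair $(Q,\emptyset)$ is admissible. Among all admissible pairs with $|D|<s$, fix a pair $(P,D)$ such that $|D|$ is maximum and, subject to this, $P$ is longest. For the rest of this section, put
\[
p=|V(P)|,\quad t=s-|D|\ge1,\quad \nu=|N(D)|,\quad \rho=\rho(P,D),\quad \gamma=\gamma(P,D).
\]
Let $\PP$ be the set of all paths with vertex set $V(P)$ which have both ends outside $D$ and the same runs as $P$. Then $\PP$ is closed under reversal, and $(Q,D)$ is admissible for each $Q\in\PP$. Let $Z$ be the set of all ends of paths in $\PP$, and let
\[
S=Z\cup N(D)\subseteq V(P)\setminus D.
\]
Extending a path of $\PP$ by a vertex outside $V(P)\cup D$ would preserve (a), (b), and (c). Hence
\begin{equation}\label{stuck}
\textrm{every neighbor of a vertex of $Z$ lies in $V(P)\cup D$.}
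\end{equation}

Suppose that $p=1$. Then $N(D\cup V(P))=\emptyset$ by (b) and (\ref{stuck}). If $t\ge2$, then $D\cup V(P)$ and any one-vertex path outside it form an admissible pair, contrary to the choice of $D$. So $t=1$ and $d\le 0$. The theorem now holds with $W=\emptyset$ if $s\ge2$, and with $W=V(P)$ if $s=1$. We therefore assume $p\ge2$.

Let $Q=q_1\cdots q_p\in\PP$, and let $q_i\notin N[D]$ be adjacent to $q_1$. The {\it rotation} of $Q$ with {\it pivot} $q_i$ produces the path
\[
q_{i-1}q_{i-2}\cdots q_1q_iq_{i+1}\cdots q_p .
\]
We stress that pivots are always required to lie outside $N[D]$. Neither the deleted edge nor the added edge meets $D$, so the new path is in $\PP$. Only the first $i-1$ positions change, and $i=2$ gives $Q$ itself. A {\it back rotation} is the same operation performed at the last vertex. A sequence of rotations may be empty.

A family $\F\subseteq\PP$ is {\it rooted at $Q$} if $Q\in\F$ and every member of $\F$ can be reached from $Q$ by a sequence of rotations within $\F$. Let $X(\F)$ be the set of first vertices of its members, and let
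\[
U(\F)=N(X(\F))\setminus N[D].
\]
By (\ref{stuck}), each vertex of $U(\F)$ lies on $P$, and so it is the pivot of a rotation of some member of $\F$. Moreover, $N(D\cup X(\F))\subseteq N(D)\cup U(\F)$. Thus
\begin{equation}\label{U}
|U(\F)|\ge d-\nu\quad\textrm{whenever } |X(\F)|=t.
\end{equation}

The first lemma is P\'osa's argument \cite{Po} in our setting.
\begin{lemma}\label{posa}
Let $\F$ be rooted at $Q$ and let $u\in U(\F)$. Then either $u$ has a $Q$-neighbor in $X(\F)$, or its $Q'$-neighbors are the same for all $Q'\in\F$. In both cases, some $Q$-neighbor of $u$ is the first vertex of a path obtained from $Q$ by rotations.
\end{lemma}
\noindent
{\bf Proof:} The edge deleted in a rotation contains the new first vertex, and the added edge contains the old first vertex. So if neither $u$ nor any of its $Q$-neighbors is in $X(\F)$, then no rotation within $\F$ deletes an edge at $u$. Such a vertex $u$ is never a pivot of these rotations, so no edge at $u$ is added either. In this case, a rotation of a member of $\F$ with pivot $u$ makes a $Q$-neighbor of $u$ the first vertex. \hfill$\square$

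\vspace{0.2cm}
The next lemma is the disintegration step.
\begin{lemma}\label{many}
For every $Q\in\PP$, the paths obtained from $Q$ by rotations have at least $t$ distinct first vertices.
\end{lemma}
\noindent
{\bf Proof:} Let $Q=q_1\cdots q_p$, let $X$ be the set of these first vertices, and suppose that $|X|<t$. Put $D'=D\cup X$. Then $|D|<|D'|<s$, $q_1\in D'$, and $q_p\notin D'$. We will find a path $Q'$ such that $(Q',D')$ is admissible, contrary to the choice of $D$.

For $D\subseteq E\subseteq D'$, let $M(E)$ be the set of vertices outside $E$ which belong to $N(D)$ or have a $Q$-neighbor in $E$. Then $M(D)=N(D)$, and Lemma \ref{posa} gives
\begin{equation}\label{M}
N(D')\subseteq M(D')\subseteq V(Q).
\end{equation}
Define
\[
\psi(E)=2|E|+\rho(Q,E)+\gamma(Q,E)-2|M(E)|.
\]
By (c), we have $\psi(D)\ge0$. Add the vertices of $X$ to $D$ one at a time, noting that $E\setminus V(Q)=D\setminus V(Q)$ throughout. When $v$ is added to $E$, there are three possibilities.
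\begin{itemize}
\item No $Q$-neighbor of $v$ is in $E$. Then $\{v\}$ is a new run, and at most two vertices enter $M(E)$. If $v\notin N(D)$, then $v$ is free, and $\psi$ changes by at least $2+1+1-4=0$. If $v\in N(D)$, then $v$ leaves $M(E)$, and $\psi$ changes by at least $2+1-2=1$.
\item Exactly one $Q$-neighbor of $v$ is in $E$. Then $v$ leaves $M(E)$ and at most one vertex enters it. The number of runs is unchanged, and at most one vertex ceases to be free. So $\psi$ changes by at least $2-1=1$.
\item Two $Q$-neighbors of $v$ are in $E$. Then $v$ leaves $M(E)$ and no vertex enters it. Two runs merge, and at most two vertices cease to be free. So $\psi$ changes by at least $2-1-2+2=1$.
\end{itemize}
The vertex $q_1$ has only one $Q$-neighbor. It falls under the first or second possibility, with the bound on the number of vertices entering $M(E)$ reduced by one. So for $v=q_1$ these estimates improve by $2$. Therefore,
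\begin{equation}\label{psi}
\psi(D')\ge2,\qquad\textrm{and}\qquad \psi(D')\ge3\ \textrm{ if } X\cap N(D)\ne\emptyset.
\end{equation}

In the rest of this proof, runs and free vertices refer to $D'$. Let $\{q_1,\ldots,q_j\}$ be the first run of $Q$, and let $F$ be the set of free vertices of $Q$ outside this run. The path $Q'$ will contain $V(Q)\setminus D'$, so (b) will follow from (\ref{M}). For (c), it suffices to check that the loss
\[
L=\rho(Q,D')+\gamma(Q,D')-\rho(Q',D')-\gamma(Q',D')
\]
is at most $\psi(D')$.

\noindent
{\bf Case 1:} None of $q_1,\ldots,q_j$ has a neighbor in $F$. Let $Q'=q_{j+1}\cdots q_p$, whose ends are outside $D'$. One run disappears, and every vertex of $F$ remains free. Hence $L\le2\le\psi(D')$.

\noindent
{\bf Case 2:} Some $q_i$ with $i\le j$ has a neighbor $q_\ell\in F$. Choose $i$ as small as possible, and let
\[
Q'=q_{\ell-1}q_{\ell-2}\cdots q_iq_\ell q_{\ell+1}\cdots q_p .
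\]
As $\{q_\ell\}$ is a run, we have $q_{\ell-1}\notin D'$, so the ends of $Q'$ are outside $D'$. The first run and $\{q_\ell\}$ are replaced by the single run $\{q_i,\ldots,q_j,q_\ell\}$. By the choice of $i$, every vertex of $F\setminus\{q_\ell\}$ remains free. If $j\ge2$, then the first run has no free vertex, and $L\le2\le\psi(D')$.

If $j=1$, then $L\le3$. Here $q_1$ is adjacent to $q_\ell$ and $q_{\ell-1}\notin X$. So $q_\ell$ is not allowed as a pivot, that is, $q_\ell\in N[D]$. Either $q_\ell\in D$ and $q_1\in X\cap N(D)$, or $q_\ell\in X\cap N(D)$. Thus $L\le\psi(D')$ by (\ref{psi}).

In both cases $(Q',D')$ is admissible, a contradiction. \hfill$\square$

\vspace{0.2cm}
We now bring in the other end. A rotation of $q_1\cdots q_p$ with pivot $q_i$ is {\it rigid} if $i<p$ and $q_{i+1}\notin S$. For $Q\in\PP$, let $\C(Q)$ be the family of paths obtained from $Q$ by sequences of rigid rotations. We call $Q$ {\it rich} if $|X(\C(Q))|\ge t$. Let $a(Q)$ be the largest position of the pivot in a rigid rotation of a member of $\C(Q)$, with $a(Q)=0$ if there is no such rotation. By this definition,
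\begin{equation}\label{suffix}
\textrm{all members of $\C(Q)$ agree with $Q$ in every position $i\ge a(Q)$.}
\end{equation}

\begin{lemma}\label{rigid}
Let $Q=q_1\cdots q_p\in\PP$ and $a=a(Q)$.

\noindent
$(1)$ No sequence of back rotations starting from $Q$ uses a pivot in $\{q_1,\ldots,q_a\}$.

\noindent
$(2)$ If $Q$ is rich, then so is every path obtained from $Q$ by back rotations.
\end{lemma}
\noindent
{\bf Proof:} If $a=0$, then part $(1)$ is empty and $\C(Q)=\{Q\}$. So $Q$ is rich only if $t=1$, in which case every path is rich. Assume $a>0$. Choose $Q'\in\C(Q)$ which has a rigid rotation with pivot in position $a$, and let $x$ be its first vertex. By (\ref{suffix}), the path $Q'$ ends with $q_aq_{a+1}\cdots q_p$. Thus $x$ is adjacent to $q_a$, while $q_a\notin N[D]$ and $q_{a+1}\notin S$.

For part $(1)$, suppose that there is such a sequence, and stop it at its first pivot $w\in\{q_1,\ldots,q_a\}$. The earlier back rotations only rearrange vertices after $q_{a+1}$. So they can be applied to $Q'$ as well, and they lead to the same last vertex. This vertex is adjacent to $w\notin N[D]$, so we can then perform the back rotation with pivot $w$. If $w=q_a$, the resulting path ends at $q_{a+1}$. Otherwise, it starts at $x$ and has $q_{a+1}$ immediately before $q_a$, and the rotation with pivot $q_a$ makes $q_{a+1}$ the first vertex. In either case $q_{a+1}\in Z\subseteq S$, a contradiction.

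For part $(2)$, let $Q^*$ be obtained from $Q$ by back rotations. By part $(1)$, it starts with $q_1\cdots q_{a+1}$. Every sequence of rigid rotations starting from $Q$ has all its pivots in positions at most $a$. It is therefore also a sequence of rigid rotations starting from $Q^*$, with the same first vertices. Hence $X(\C(Q))\subseteq X(\C(Q^*))$. \hfill$\square$

\vspace{0.2cm}
The last two lemmas bound $|S|$ from below in two complementary situations.
\begin{lemma}\label{poor}
Suppose that $Q\in\PP$ and no path obtained from $Q$ by rotations is rich. Then
\[
|S|\ge d-\nu+\rho-2t+3.
\]
\end{lemma}
\noindent
{\bf Proof:} As $Q$ is not rich, we have $t\ge2$. Starting from $\{Q\}$, build a family $\F$ by adding one new path at a time, each obtained by a rotation of a current member. Use a rigid rotation whenever one gives a new path, and stop as soon as $|X(\F)|=t$. This happens by Lemma \ref{many}.

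Since $Q$ is not rich, some step uses a rotation which is not rigid. Let $Q_0$ be the path added in the last such step, and let $\F_0$ be the family just before that step. Then $\F_0$ is closed under rigid rotations, and all paths added after $Q_0$ belong to $\C(Q_0)$. So $\F$ is contained in $\F_0\cup\C(Q_0)$, which is also closed under rigid rotations. Put $T=X(\F_0)\cup X(\C(Q_0))$. The process did not stop at $\F_0$ and $Q_0$ is not rich, so $|T|\le 2t-2$.

Write $Q=q_1\cdots q_p$ and $U=U(\F)$. Let $B$ be the set of $q_i\in U$ such that $i=p$ or $q_{i+1}\notin S$. We claim that $|B|\le 2t-2$.

First suppose that $q_p\notin U$, and let $q_i\in B$. Then $1<i<p$, since $q_1\in X(\F)$. It is enough to show that $q_{i-1}\in T$, so assume $q_{i-1}\notin X(\F)$. As $q_{i+1}\notin S$, Lemma \ref{posa} shows that $q_i$ lies between $q_{i-1}$ and $q_{i+1}$ on every member of $\F$. Take a member which has a rotation with pivot $q_i$. The new first vertex is not $q_{i+1}$, because $q_{i+1}\notin Z$. So it is $q_{i-1}$, the pivot is followed by $q_{i+1}$, and the rotation is rigid. Hence $q_{i-1}\in T$.

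Next suppose that $q_p\in U$. Then some member of $\F$ has adjacent ends. If $p\ge3$, joining these ends gives a cycle. For any $v\in V(P)\setminus N[D]$, deleting an edge at $v$ from this cycle gives a path in $\PP$, so $v\in Z$. It follows that $S=V(P)\setminus D$, which is also true if $p=2$. No vertex of $U$ has a neighbor in $D$, so $B=\{q_p\}$. The claim is proved.

By (\ref{U}) and the claim, at least $d-\nu-2t+2$ vertices of $S$ immediately follow a vertex of $U$ on $Q$. The set $S$ also contains $q_1$ and the $\rho$ vertices which immediately follow the runs. All these vertices are distinct, and the lemma follows. \hfill$\square$

\begin{lemma}\label{rich}
Suppose that a path $Q\in\PP$ and its reverse $\overline{Q}$ are both rich. Then
\[
|S|\ge d-\nu+\rho+1.
\]
\end{lemma}
\noindent
{\bf Proof:} Write $Q=q_1\cdots q_p$. Adding one path at a time, we can choose $\F_1\subseteq\C(Q)$ rooted at $Q$ and $\F_2\subseteq\C(\overline Q)$ rooted at $\overline Q$ with $|X(\F_1)|=|X(\F_2)|=t$. Let $U_1=U(\F_1)$ and $U_2=U(\F_2)$. By Lemma \ref{posa}, every vertex of $U_1\cup U_2$ has a $Q$-neighbor in $S$.

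We show that each $q_i\in U_1\cap U_2$ has two $Q$-neighbors in $S$. As $q_1\in X(\F_1)$ and $q_p\in X(\F_2)$, we have $1<i<p$. Since $q_i\in U_2$, it is a pivot in a sequence of back rotations starting from $Q$. So $i>a(Q)$ by Lemma \ref{rigid}. Since $q_i\in U_1$, it is the pivot of a rotation of a member of $\C(Q)$. By (\ref{suffix}), it has position $i$ on that member and is followed by $q_{i+1}$. This rotation is not rigid because $i>a(Q)$, so $q_{i+1}\in S$. By symmetry, $q_{i-1}\in S$.

The sets $U_1$ and $U_2$ avoid $D$. Thus $|U_1|+|U_2|$ is at most the number of ordered pairs $(u,v)$ of $Q$-neighbors with $u\notin D$ and $v\in S$. Both ends of $Q$ are in $S$, so there are $2|S|-2$ ordered pairs of $Q$-neighbors with $v\in S$. Exactly $2\rho$ of them have $u\in D$, two for each run. By (\ref{U}),
\[
2(d-\nu)\le|U_1|+|U_2|\le 2|S|-2-2\rho,
\]
as required. \hfill$\square$

\vspace{0.2cm}
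\noindent
{\bf Proof of Theorem \ref{core}:} We first show that
\begin{equation}\label{S}
|S|\ge d-\nu+\rho-2t+3.
\end{equation}
This is clear if some path in $\PP$ satisfies the hypothesis of Lemma \ref{poor}. Otherwise, every path in $\PP$ can be made rich by rotations. Take a rich path, and apply back rotations to reach a path $Q$ whose reverse is rich. By Lemma \ref{rigid}, the path $Q$ is still rich. Now (\ref{S}) follows from Lemma \ref{rich}, as $t\ge1$.

Let $W$ consist of the vertices of $Z\setminus N(D)$ and the free vertices of $(P,D)$. A vertex of $Z\setminus N(D)$ has all its neighbors on $P$ by (\ref{stuck}). A free vertex has all its neighbors on $P$ by its definition and (b). Hence $N[W]\subseteq V(P)$. Finally, (\ref{S}) and (c) give
\begin{align*}
|W|=|S|-\nu+\gamma&\ge d-2t+3-(2\nu-\rho-\gamma)\\
&\ge d-2t+3-2|D|\\
&=d-2s+3.
\end{align*}
This proves the theorem. \hfill$\square$

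\section{Proofs of Theorem \ref{main}, Theorem \ref{multi}, and Theorem \ref{app}}
\subsection{Proof of Theorem \ref{multi}}
As in \cite{PS}, we use induction on the number of parts, deleting a set with a small closed neighborhood in each step.

\vspace{0.2cm}
\noindent
{\bf Proof of Theorem \ref{multi}:} Since $n\ge 4m_1-3\ge m_1$, the lower bound is given by (\ref{burr}). For the upper bound, let $G$ be a $P_n$-free graph with at least $(k-1)(n-1)+m_1$ vertices. We show by induction on $k$ that its complement $\overline G$ contains $K_{m_1,\ldots,m_k}$. For $k=1$ this holds with no condition on $n$, and we take it as the base case.

Let $k\ge2$, $s=m_1$, and $m=m_2$. Then $n\ge 2m+2s-3$. Note that deleting one of the numbers $m_i$ preserves the assumption on $n$.

Suppose that some $m$-set $A$ satisfies $|N[A]|\le n-1$. Then $G-N[A]$ has at least $(k-2)(n-1)+m_1$ vertices. By induction, its complement contains $K_{m_1,m_3,\ldots,m_k}$. Adding $A$ as a further part gives the desired subgraph of $\overline G$.

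Suppose next that some $s$-set $X$ satisfies $|N(X)|\le n-m-1$. Then the number of vertices of $G-N[X]$ is at least
\[
(k-1)(n-1)+s-(n-m-1+s)=(k-2)(n-1)+m_2.
\]
By induction, its complement contains $K_{m_2,\ldots,m_k}$, and we add $X$ as a further part.

In the remaining case, every $s$-set $X$ satisfies $|N(X)|\ge n-m\ge m+2s-3$. Theorem \ref{core} provides a path $P$ and an $m$-set $A$ with $N[A]\subseteq V(P)$. As $G$ is $P_n$-free, we get $|N[A]|\le n-1$, which is the first case above. \hfill$\square$

\subsection{Proof of Theorem \ref{main}}
\noindent
{\bf Proof of Theorem \ref{main}:} Let $k=\chi(H)\ge2$. Take a proper $k$-coloring of $H$ with class sizes $\sigma(H)=m_1\le\cdots\le m_k$. Then $H$ is a subgraph of $K_{m_1,\ldots,m_k}$ and $n\ge 2|H|-3\ge 2m_k+2m_{k-1}-3$. By Theorem \ref{multi},
\[
R(P_n,H)\le R(P_n,K_{m_1,\ldots,m_k})=(\chi(H)-1)(n-1)+\sigma(H).
\]
Since $n\ge\sigma(H)$, the reverse inequality is (\ref{burr}). \hfill$\square$

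\subsection{Proof of Theorem \ref{app}}
\noindent
{\bf Proof of Theorem \ref{app}:} Let $d$ be the minimum of $|N(X)|$ over all $s$-sets $X$, and take $P$ and $W$ from Theorem \ref{core}.

For part $(1)$, we have $d\ge n-s\ge3s-3$, so $W$ contains an $s$-set $X$. Hence $|V(P)|\ge|N[X]|\ge n$.

For part $(2)$, suppose that some $s$-set $Y$ is disjoint from $P$. Then $N(Y)$ avoids both $Y$ and $W$, and so
\[
d\le|N(Y)|\le|G|-s-(d-2s+3).
\]
Thus $2d\le|G|+s-3$, which contradicts the assumption. \hfill$\square$

\section{Concluding remarks}
Theorem \ref{main} gives the best possible bound in terms of $|H|$. For an individual graph $H$, shorter paths may already be good. Consider $H=K_{s,m}$ with $s\le m$. By Theorem \ref{multi}, the path $P_n$ is $H$-good for $n\ge 2m+2s-3$. It is not $H$-good for $2\le n\le 2m-2$. To see this, join a clique of order $\lfloor n/2\rfloor-1$ completely to an independent set of order $\lceil n/2\rceil+s$. The resulting graph has $n-1+s$ vertices and no $P_n$, and every component of its complement has fewer than $s+m$ vertices. The two ranges meet for $s=1$. For $s\ge2$, our results do not decide the $2s-2$ values of $n$ between them.

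Any improvement of the term $2s$ in Theorem \ref{core} would narrow this gap. In our proof, this term arises in two places. Each stripped vertex costs two by condition (c), and each of the other $t$ vertices of the $s$-set costs two in Lemma \ref{poor}. An improvement by this method would have to reduce both costs.

\end{document}
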